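\documentclass[12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\sdrk}{sdrk}

\title[Rank and symmetric rank in fixed dimension]{The growth of the gap between rank and symmetric rank for real tensors of fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

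\begin{abstract}
For every fixed $n\geq 3$ and all large $d$, we construct a real symmetric $n\times\cdots\times n$ tensor of order $d$ whose symmetric rank exceeds its rank by at least a constant times $d^{n-2}$. For $n=3$, the smallest dimension in which the two ranks can differ, the gap is at least $\lfloor d/12\rfloor$. The exponent $n-2$ is optimal among decompositions that are symmetric outside a bounded set of indices. More precisely, the largest difference between the symmetric rank and the $j$th symmetric decomposable flattening rank has order $(d-j)d^{n-2}$. Our tensors are built from real curves with a very small oval.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Tcal\in(\RR^n)^{\otimes d}$ be a symmetric tensor. We call $n$ its dimension and $d$ its order. The \emph{rank} $\rk\Tcal$ is the least number of tensors $v_1\otimes\cdots\otimes v_d$ that sum to $\Tcal$. The \emph{symmetric rank} $\srk\Tcal$ is the least number of tensors $v^{\otimes d}$ whose span contains $\Tcal$. All vectors and coefficients in these decompositions are real. We call $\srk\Tcal-\rk\Tcal$ the \emph{gap} of $\Tcal$. Comon's conjecture predicted that the gap is always zero, see~\cite{CGLM08}.

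Shitov introduced a framework for building counterexamples in~\cite{Shi18}, see also the erratum~\cite{Dra24}, and found a real counterexample of order four and dimension $208$ in~\cite{Shi20}. Wang and Seigal proved that there is a real counterexample of order six~\cite[Theorem 1.9]{WS23}. It has dimension $5178$ and gap one. Shitov later obtained real counterexamples of order three and of every even order at least four; we refer to~\cite[Table 1]{Lov26} for an account. Lovitz gave a counterexample of order three and dimension $27$ in~\cite{Lov26}, and Li showed that the direct sums of two and three copies of it have gaps two and three~\cite{Li26a}. The work closest to ours is~\cite{Li26b}, where Li finds a real Hankel tensor of order four and dimension four with rank $10$ and symmetric rank $11$. The direct sum of $k$ copies has dimension $4k$ and gap $k$.

In these examples, a large gap comes from a large dimension. We fix the dimension and study how fast the gap can grow with the order. In dimension two the gap is zero, by a result of~\cite{ZHQ16} that we recall in Proposition~\ref{prop:binary}. Our first main result gives polynomial growth in every larger dimension.

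\begin{theorem}\label{thm:main}
Fix $n\geq3$. There is a constant $c_n>0$ such that, for every $d\geq24$, some symmetric tensor in $(\RR^n)^{\otimes d}$ has gap at least $c_nd^{n-2}$. More precisely:
\begin{itemize}
\item[(i)] For every $d\geq12$ there is a symmetric $\Tcal\in(\RR^3)^{\otimes d}$ with
\[
\srk\Tcal-\rk\Tcal\geq\lfloor d/12\rfloor .
\]
\item[(ii)] Let $n\geq4$ and $d\geq24$. Set $q=\lfloor d/8\rfloor-1$, and let $e$ be the largest even integer with $qe+1\leq\binom{q+n-1}{n-1}$. There is a symmetric $\Tcal\in(\RR^n)^{\otimes d}$ with
\[
\rk\Tcal\leq(d-1)e+1\qquad\text{and}\qquad\srk\Tcal=de .
\]
\end{itemize}
\end{theorem}

To say in what sense the exponent is optimal, we use the \emph{$j$th symmetric decomposable flattening rank} $\sdrk_j\Tcal$ from~\cite[Definition 1.6]{WS23}, the real version of the gradient rank of~\cite{GOV19}. It is the least number of tensors $v^{\otimes j}$ whose span contains every order $j$ slice of $\Tcal$. We have $\rk\Tcal\leq\sdrk_{d-1}\Tcal\leq\srk\Tcal$. Our second main result determines, up to a constant factor, how far below the symmetric rank each of these ranks can be.

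\begin{theorem}\label{thm:sharp}
Fix $n\geq3$. There are constants $c_n,C_n>0$ such that, for all $d\geq24$ and $1\leq j\leq d-1$,
\[
c_n(d-j)\,d^{n-2}\ \leq\ \max_{\Tcal}\,(\srk\Tcal-\sdrk_j\Tcal)\ \leq\ C_n(d-j)\,d^{n-2},
\]
where the maximum is over symmetric tensors $\Tcal\in(\RR^n)^{\otimes d}$.
\end{theorem}

A decomposition into terms $v^{\otimes(d-k)}\otimes w_1\otimes\cdots\otimes w_k$ has length at least $\sdrk_{d-k}\Tcal$. Hence, for bounded $k$, such decompositions cannot improve on Theorem~\ref{thm:main} by more than a constant factor. We do not prove a matching upper bound for unrestricted decompositions. For those we only have the trivial bound $O(d^{n-1})$ on the gap.

The same tools apply at small orders. Theorem~\ref{thm:explicit} gives a counterexample of dimension three with entries in $\{0,1\}$ for each $d\geq5$. In order six, it has rank at most $11$ and symmetric rank $12$.

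\bigskip

Our tensors lie in the span of the $d$th powers of the points on a real curve. The rank is then at most the dimension of the span of the $(d-1)$th powers. This is the upper bound used for Hankel tensors in~\cite[Proposition 3.3]{Li26b}. The main work is to force the symmetric rank to be close to the dimension of the span of the $d$th powers, for a curve whose degree is as large as $d^{n-2}$, up to a constant. Points on the curve are controlled by shrinking its oval to a point. That a small real locus obstructs totally real divisors is a theme of Baldi, Kummer and Plaumann~\cite{BKP25}; see also~\cite{BS16} for real ranks with respect to curves. Points off the curve are controlled by the Cayley--Bacharach property~\cite{GH78} and by an argument of Ranestad and Schreyer~\cite{RS11}.

Section~\ref{sec:prelim} fixes notation and proves the upper bounds. Section~\ref{sec:lower} bounds the numbers of points on and off a curve. We combine these bounds in Section~\ref{sec:construct} to prove Theorems~\ref{thm:main} and~\ref{thm:sharp}. Section~\ref{sec:small} treats small orders and ends with open problems.

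\section{Preliminaries}\label{sec:prelim}

Let $S_k$ be the space of real forms of degree $k$ in $n$ variables. We identify a symmetric tensor $\Tcal\in(\RR^n)^{\otimes d}$ with the linear functional on $S_d$ that sends $x_{k_1}\cdots x_{k_d}$ to the entry $\Tcal(k_1|\ldots|k_d)$. Then $v^{\otimes d}$ is evaluation at $v$. We choose a representative for each real projective point, and speak of evaluation at the point.

For $p\in S_j$, let $p\cdot\Tcal$ be the functional $f\mapsto\Tcal(pf)$ on $S_{d-j}$. Thus $p\cdot v^{\otimes d}=p(v)v^{\otimes(d-j)}$. The order $j$ slices of $\Tcal$ span the space $\{p\cdot\Tcal:p\in S_{d-j}\}$. The flattening $\Tcal^{(k)}$ is the bilinear form $(f,g)\mapsto\Tcal(fg)$ on $S_k\times S_{d-k}$. For $Y\subset\PP^{n-1}(\RR)$, set
\[
h_Y(k)=\dim\Span\{v^{\otimes k}:v\in Y\},
\]
with $h_Y(k)=0$ for $k<0$. This span consists of the functionals that are zero on every form of degree $k$ vanishing on $Y$.

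\begin{lemma}\label{lem:upper}
If $\Tcal$ is zero on every form of degree $d$ that vanishes on $Y$, then $\sdrk_j\Tcal\leq h_Y(j)$ for all $j$. Moreover, $\rk\Tcal\leq\sdrk_{d-1}\Tcal$.
\end{lemma}

\begin{proof}
For $p\in S_{d-j}$, the functional $p\cdot\Tcal$ is zero on the forms of degree $j$ that vanish on $Y$. This gives the first claim. If $x_k\cdot\Tcal=\sum_iw_i(k)\,v_i^{\otimes(d-1)}$ for every $k$, then $\Tcal=\sum_iv_i^{\otimes(d-1)}\otimes w_i$. This gives the second.
\end{proof}

The next result is the upper bound in Theorem~\ref{thm:sharp}.

\begin{proposition}\label{prop:upper}
For symmetric $\Tcal\in(\RR^n)^{\otimes d}$, with $n\geq2$ and $1\leq j<d$, we have
\[
\srk\Tcal-\sdrk_j\Tcal\ \leq\ \dim S_d-\dim S_j\ \leq\ (d-j)\binom{d+n-2}{n-2}.
\]
\end{proposition}

\begin{proof}
Let $r=\sdrk_j\Tcal$, and suppose that the span of $v_1^{\otimes j},\ldots,v_r^{\otimes j}$ contains the order $j$ slices. Let $p$ be a product of $d-j$ pairwise non-proportional real linear forms, with $p(v_i)\neq0$ for all $i$. Write $p\cdot\Tcal=\sum_ic_iv_i^{\otimes j}$. Then
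\[
\Ucal=\Tcal-\sum_{i=1}^r\frac{c_i}{p(v_i)}\,v_i^{\otimes d}
\]
is zero on $pS_j$. This is the space of forms of degree $d$ that vanish on the union $Y$ of the $d-j$ real hyperplanes. Hence $\srk\Ucal\leq h_Y(d)=\dim S_d-\dim S_j$. Finally, $\dim S_k-\dim S_{k-1}=\binom{k+n-2}{n-2}$.
\end{proof}

We use two standard facts about the spaces $B_k$ of real binary forms of degree $k$. Let $\tau$ be a functional on $B_M$, with $M\geq1$. First, $\tau$ is a combination of at most $M$ real evaluations~\cite{CO12}. Second, let $m$ be the least degree of a non-zero binary form $p$ with $p\cdot\tau=0$, so that $m=0$ if $\tau=0$. Sylvester's theorem, see~\cite[Section 1.3]{IK99}, gives
\begin{equation}\label{eqn:sylvester}
\rk\tau^{(i)}=\min\{i+1,\ M-i+1,\ m\}\qquad\text{for }0\leq i\leq M.
\end{equation}

The following is a consequence of~\cite{ZHQ16}. We include a proof over $\RR$, to show that Theorem~\ref{thm:main} covers every dimension in which a gap is possible.

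\begin{proposition}\label{prop:binary}
Every symmetric $\Tcal\in(\RR^2)^{\otimes d}$ has $\rk\Tcal=\srk\Tcal$.
\end{proposition}

\begin{proof}
Let $\Tcal=\sum_{i=1}^rc_i\,v_i^1\otimes\cdots\otimes v_i^d$ with $r=\rk\Tcal$, scaled so that a fixed linear form equals $1$ on every $v_i^l$. Since $\srk\Tcal\leq d$, it is enough to show that $r\geq d$ if this decomposition is not symmetric.

For $J\subset[d]$, let $R_J\subset\RR^r$ be spanned by the vectors $(\prod_{l\in J}\alpha_l(v_i^l))_i$, where the $\alpha_l$ are linear forms. These spaces increase with $J$. By minimality, the $r$ terms remain independent after deleting one factor, so $R_{[d]\setminus\{l\}}=\RR^r$. Say that positions $l$ and $l'$ \emph{differ} if $v_i^l\neq v_i^{l'}$ for some $i$. In that case, contracting these two positions of $\Tcal$ with the determinant gives a non-trivial relation, so $R_{[d]\setminus\{l,l'\}}\neq\RR^r$.

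Reorder so that positions $d-1$ and $d$ differ. Then each $l<d$ differs from some $l'>l$. An equality $R_{[l-1]}=R_{[l]}$ would imply $R_{[d]\setminus\{l,l'\}}=R_{[d]\setminus\{l'\}}$, which is false. Hence $1=\dim R_\emptyset<\dim R_{[1]}<\cdots<\dim R_{[d-1]}=r$.
\end{proof}

\section{Lower bounds on and off a curve}\label{sec:lower}

Given a curve, the points of a symmetric decomposition split into those on the curve and those off it. In this section we bound the two parts separately.

\subsection{Points on a small oval}

We use affine coordinates $(x,y)$ on $\PP^2$, and identify ternary forms of degree $k$ with the space $P_k$ of real polynomials in $x,y$ of degree at most $k$. Set $P_k=0$ for $k<0$. Fix an even integer $a\geq2$. For $\eps\geq0$, let $\Gamma_\eps\subset\PP^2$ be the curve of degree $a$ defined by
\[
F_\eps=y^2+x^a-ax+a-1-\eps .
\]
The polynomial $F_\eps$ is irreducible over $\RR$, since a polynomial in $x$ with leading coefficient $-1$ is not a square. The function $x^a-ax+a-1$ is non-negative, and its only real zero is a double zero at $x=1$. Hence, for $\eps>0$, the real affine points of $\Gamma_\eps$ form an oval, which shrinks to $o=(1,0)$ as $\eps\to0$. If $a=2$, there are no real points at infinity. If $a\geq4$ there is exactly one, the point $o'$ at infinity on the $y$ axis. The value of $f\in P_k$ at $o'$ is its coefficient of $y^k$.

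Let $Q_k$ be the span of the monomials $x^iy^l$ with $i<a$ and $i+l\leq k$. Division by $F_\eps$ gives $P_k=Q_k\oplus F_\eps P_{k-a}$ for every $\eps$. Define
\[
h(k)=\dim Q_k,\qquad u_k=\#\{(i,l):0\leq i<a,\ l\geq0,\ i+2l\leq k\}.
\]
Sorting monomials by the parity of the exponent of $y$ shows that $h(k)=u_k+u_{k-1}$. The difference $u_k-u_{k-1}$ counts the integers $0\leq i\leq\min\{k,a-1\}$ with the parity of $k$. Therefore
\begin{equation}\label{eqn:u}
1\leq u_k-u_{k-1}\leq a/2\qquad\text{for }k\geq0,
\end{equation}
and
\begin{equation}\label{eqn:h}
u_k-u_{k-1}=\frac a2,\qquad h(k)=ak-\frac{a(a-3)}2\qquad\text{for }k\geq a-2.
\end{equation}

The affine coordinate ring of $\Gamma_0$ is $A=\RR[x]\oplus y\RR[x]$. Let $\mm=(x-1,y)$ be the ideal of $o$. Since $(x-1)^2$ divides $y^2$ in $A$, for $N\geq0$ we have
\begin{equation}\label{eqn:jets}
A/\mm^{N+1}=\RR[x]/(x-1)^{N+1}\ \oplus\ y\,\RR[x]/(x-1)^N .
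\end{equation}
Let $Z_N\subset\Gamma_0$ be the subscheme defined by $\mm^{N+1}$, together with the reduced point $o'$ if $a\geq4$. Its length is at most $2N+2$.

\begin{lemma}\label{lem:independent}
If $k\geq1$ and $0\leq N<u_{k-1}$, then $Z_N$ imposes independent conditions on forms of degree $k$.
\end{lemma}

\begin{proof}
The quadratic $G=ax-a+1-y^2$ equals $x^a$ in $A$. Consider the elements
\[
x^iG^l\quad(i<a,\ i+2l\leq k)\qquad\text{and}\qquad y\,x^iG^l\quad(i<a,\ i+2l\leq k-1)
\]
of $P_k$. In $A$ they become distinct monomials $x^{i+al}$ and $y\,x^{i+al}$. Exactly one of these elements has a non-zero coefficient of $y^k$. Set it aside. By~\eqref{eqn:u}, at least $N+1$ elements of the first kind and $N$ of the second kind remain. Any $M$ distinct powers of $x$ span $\RR[x]/(x-1)^M$, since their Wronskian at $x=1$ is a Vandermonde determinant. So the remaining elements span~\eqref{eqn:jets}. They vanish at $o'$, while the element set aside does not.
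\end{proof}

The next lemma uses that the two branches of $\Gamma_0$ at $o$ are complex conjugate. A real subscheme cannot extend far along one branch only.

\begin{lemma}\label{lem:node}
Let $Z\subset\Gamma_0$ be a subscheme defined over $\RR$, supported at $o$, of length at most $2N+1$. Then $Z\subset Z_N$.
\end{lemma}

\begin{proof}
Write $x^a-ax+a-1=\xi^2$, where $\xi$ is a real local coordinate at $x=1$. The completed local ring of $\Gamma_0$ at $o$ is $\RR[[\xi,y]]/(\xi^2+y^2)$. It is isomorphic to $\RR+z\CC[[z]]$, via $\xi\mapsto z$ and $y\mapsto\sqrt{-1}\,z$, and $\mm^k$ becomes $z^k\CC[[z]]$ for $k\geq1$. Let $J$ be the ideal of $Z$. If $J$ has an element $f$ of order at most $N$ in $z$, then $J\supset f\mm\supset\mm^{N+1}$. Otherwise $J\subset\mm^{N+1}$. Then equality holds, because $\mm^{N+1}$ has colength $2N+1$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $k\geq1$ and $0\leq N<u_{k-1}$. Let $\eps_\nu>0$ tend to zero, and let $\lambda_\nu$ be a functional on $P_k$ that is a combination of evaluations at no more than $2N+1$ real points of $\Gamma_{\eps_\nu}$. If $\lambda_\nu\to\lambda$, then $\lambda$ is zero on every form of degree $k$ in the ideal of $Z_N$.
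\end{lemma}

\begin{proof}
Let $X_\nu$ be the set of points used by $\lambda_\nu$. Pass to a subsequence on which $s=|X_\nu|$ is constant. The Hilbert scheme of $s$ points in $\PP^2$ is projective, so its real locus is compact. We may therefore assume that $X_\nu$ converges to a subscheme $Z$ defined over $\RR$. Containment is a closed condition, so $Z\subset\Gamma_0$. All points of $X_\nu$ other than $o'$ tend to $o$. Thus $Z$ is a scheme supported at $o$, possibly together with the reduced point $o'$ when $a\geq4$. Lemma~\ref{lem:node} gives $Z\subset Z_N$.

By Lemma~\ref{lem:independent}, the restriction map $P_k\to H^0(\Ocal_X(k))$ is surjective at $X=Z$. These maps form a morphism of vector bundles on the Hilbert scheme, so their kernels vary continuously near $Z$. Hence each $f\in P_k$ in the ideal of $Z$ is a limit of forms $f_\nu\in P_k$ that vanish on $X_\nu$. We conclude that $\lambda(f)=\lim\lambda_\nu(f_\nu)=0$.
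\end{proof}

We now construct a tensor that needs many real points of the curve, and that still needs many after contraction by any form of low degree. The second property will let us remove the points off the curve.

\begin{proposition}\label{prop:oval}
Fix $D\geq1$. There exist $\eps>0$ and a functional $\Tcal$ on $P_D$, zero on $F_\eps P_{D-a}$, with the following property. For every $0\leq j<D$ and every $p\in P_j$ not divisible by $F_\eps$, any expression of $p\cdot\Tcal$ as a combination of evaluations at real points of $\Gamma_\eps$ has at least
\[
2u_{D-j-1}-2\lfloor h(j)/2\rfloor
\]
terms.
\end{proposition}

\begin{proof}
For $\tau\in Q_D^*$, let $\Tcal_{\tau,\eps}$ be the extension of $\tau$ to $P_D$ that is zero on $F_\eps P_{D-a}$. It depends continuously on $\eps$. Set $N_j=u_{D-j-1}-\lfloor h(j)/2\rfloor-1$. We must exclude expressions with at most $2N_j+1$ terms, so we only consider those $j$ with $N_j\geq0$. After reducing $p$ modulo $F_\eps$ and scaling, we may assume that it lies on the unit sphere of $Q_j$.

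Let $E_j\subset Q_D^*$ be the set of $\tau$ such that, for some $p$ on this sphere, the functional $p\cdot\Tcal_{\tau,0}$ is zero on all forms of degree $D-j$ in the ideal of $Z_{N_j}$. We bound the dimension of $E_j$. Fix $p$. Since $F_0$ is irreducible over $\RR$, multiplication by $p$ is injective modulo $F_0$. So the linear map $\tau\mapsto p\cdot\Tcal_{\tau,0}$ is onto the dual of $P_{D-j}/F_0P_{D-j-a}$, a space of dimension $h(D-j)$. In it, the functionals that are zero on the ideal of $Z_{N_j}$ form a subspace of dimension at most $2N_j+2$. Its preimage has codimension at least
\[
h(D-j)-2N_j-2=u_{D-j}-u_{D-j-1}+2\lfloor h(j)/2\rfloor\geq h(j),
\]
by~\eqref{eqn:u}. The sphere has dimension $h(j)-1$. Hence $E_j$ is a semi-algebraic set of positive codimension. Choose $\tau$ outside the finitely many sets $E_j$.

We claim that $\Tcal_{\tau,\eps}$ has the required property for all small $\eps>0$. If not, there are a fixed $j$, a sequence $\eps_\nu\to0$, and unit vectors $p_\nu\to p$ in $Q_j$ such that $p_\nu\cdot\Tcal_{\tau,\eps_\nu}$ has an expression with at most $2N_j+1$ terms. These functionals converge to $p\cdot\Tcal_{\tau,0}$. Lemma~\ref{lem:limit}, with $k=D-j$, gives $\tau\in E_j$, a contradiction.
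\end{proof}

\begin{corollary}\label{cor:binary}
For every even $M\geq2$, there is a functional $\tau$ on $B_M$ such that $\srk(p\cdot\tau)\geq M-4j$ for all non-zero $p\in B_{2j}$ with $0\leq2j<M$.
\end{corollary}

\begin{proof}
Take $a=2$ and $D=M/2$ in Proposition~\ref{prop:oval}. Then $u_k=k+1$ and $h(j)=2j+1$. The curve $\Gamma_\eps$ is a circle. A real parametrisation by binary quadrics identifies its real points with $\PP^1(\RR)$, and identifies $P_k/F_\eps P_{k-2}$ with $B_{2k}$, compatibly with multiplication.
\end{proof}

\subsection{Points off a curve}

An equation of the curve gives a linear relation among the points of a decomposition that do not satisfy it. The next two lemmas turn such a relation into a lower bound on the number of points. The first is a graded form of the argument in~\cite{RS11}.

\begin{lemma}\label{lem:RS}
Let $\Ucal=\sum_{v\in X}c_vv^{\otimes d}$. Suppose that $f\in S_b$, with $1\leq b\leq d$, has no zero on $X$ and satisfies $f\cdot\Ucal=0$. Then, for every integer $k_0$,
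\[
|X|\ \geq\sum_{\substack{0\leq k\leq d\\ k\equiv k_0\ (\mathrm{mod}\ b)}}\rk\Ucal^{(k)} .
\]
\end{lemma}

\begin{proof}
Let $R_k\subset\RR^X$ be the image of $S_k$ under evaluation, with $R_k=0$ for $k<0$. It has dimension $h_X(k)$. The bilinear form $\Ucal^{(k)}$ descends to $R_k\times R_{d-k}$, and its left kernel contains $fR_{k-b}$. Multiplication by $f$ is injective on $\RR^X$. Hence $\rk\Ucal^{(k)}\leq h_X(k)-h_X(k-b)$, and the sum of these bounds telescopes.
\end{proof}

The second lemma is a standard application of the Serre construction. A finite set $X\subset\PP^2(\CC)$ has the \emph{Cayley--Bacharach property} in degree $k$ if every form of degree $k$ that vanishes at all but one point of $X$ vanishes on $X$. For such a set there is a rank two vector bundle $E$ on the complex projective plane and an exact sequence
\begin{equation}\label{eqn:serre}
0\to\Ocal\to E\to\Ical_X(k+3)\to0,
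\end{equation}
see~\cite{GH78} or~\cite[Theorem 5.1.1]{HL10}.

\begin{lemma}\label{lem:CB}
Let $X\subset\PP^2(\RR)$ be a non-empty finite set with a relation $\sum_{v\in X}c_vv^{\otimes k}=0$ in which every $c_v$ is non-zero. Let $j$ be the least degree of a non-zero form that vanishes on $X$. Then
\[
|X|\geq j(k+3-j)\qquad\text{and}\qquad|X|\geq j(j+1)/2 .
\]
\end{lemma}

\begin{proof}
The second bound holds because $h_X(j-1)=j(j+1)/2$. For the first, set $K=k+3$ and assume that $j<K$. The relation implies the Cayley--Bacharach property, so we have the bundle $E$ from~\eqref{eqn:serre}, with $c_1(E)=K$ and $c_2(E)=|X|$. For $i<K$, the sequence gives $H^0(E(i-K))\cong H^0(\Ical_X(i))$. The number $j$ is the same over $\RR$ and $\CC$, since the points are real. Thus $E(j-K)$ has a non-zero section and no lower twist has one. This section cannot vanish along a curve, so its zero scheme is finite. The length of that scheme is $c_2(E(j-K))=|X|-j(K-j)$, which is therefore non-negative.
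\end{proof}

\section{Constructing tensors with a large gap}\label{sec:construct}

In each construction we take a tensor in the span of a curve, and a shortest symmetric decomposition of it. Its points are distinct and its coefficients are non-zero. Suppose that $s$ points lie on the curve and that $t$ do not. We find a form $p$ that annihilates the contribution of the $t$ points. If $p$ has large degree then $t$ is large, and if $p$ has small degree then $s$ is large.

\subsection{Dimension three}

\begin{proposition}\label{prop:ternary}
Let $a\geq2$ be even and $d\geq6a$. There is a symmetric $\Tcal\in(\RR^3)^{\otimes d}$ with
\[
\srk\Tcal\geq h(d-1)+a/2\qquad\text{and}\qquad\sdrk_j\Tcal\leq h(j)\quad\text{for all }j.
\]
\end{proposition}

\begin{proof}
Take $\eps$ and $\Tcal$ from Proposition~\ref{prop:oval}, with $D=d$. The form $F_\eps$ is irreducible over $\RR$ and has infinitely many real zeros. By B\'ezout's theorem, it divides every real form that vanishes on $\Gamma_\eps(\RR)$. Lemma~\ref{lem:upper} then gives $\sdrk_j\Tcal\leq h(j)$.

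Set $\sigma=2u_{d-1}$ and $K=d-a+3$, so that $K\geq5a+3$. By~\eqref{eqn:h},
\begin{equation}\label{eqn:sigma}
\sigma=h(d-1)+\frac a2=aK+\frac{a^2}2-2a<\Big(\frac15+\frac1{50}\Big)K^2<\frac29K^2 .
\end{equation}
Consider a shortest symmetric decomposition of $\Tcal$, with $s$ points on $\Gamma_\eps$ and a set $X$ of $t$ points off it. We show that $s+t\geq\sigma$. If $t=0$, this is Proposition~\ref{prop:oval} with $j=0$.

Suppose that $t>0$. The equation $F_\eps\cdot\Tcal=0$ is a relation among the tensors $v^{\otimes(d-a)}$, for $v\in X$, with all coefficients non-zero. Let $p$ be a non-zero real form of least degree that vanishes on $X$, and let $j\geq1$ be its degree. Lemma~\ref{lem:CB} gives $t\geq j(K-j)$ and $t\geq j^2/2$. If $K/3\leq j\leq2K/3$, the first bound gives $t\geq2K^2/9$. If $j>2K/3$, the second bound does. In both cases $t>\sigma$, by~\eqref{eqn:sigma}.

It remains to consider $j<K/3$. The form $p$ is not divisible by $F_\eps$, since otherwise $p/F_\eps$ would vanish on $X$. The tensor $p\cdot\Tcal$ is a combination of evaluations at the $s$ points on $\Gamma_\eps$. Moreover, $h(j)\leq(j+1)(j+2)/2\leq j(j+5)/2$. Proposition~\ref{prop:oval} and~\eqref{eqn:u} give
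\[
s\geq2u_{d-j-1}-h(j)\geq\sigma-aj-\frac{j(j+5)}2 .
\]
Adding $t\geq j(K-j)$, we obtain
\[
s+t-\sigma\ \geq\ j\Big(K-\frac{3j}2-a-\frac52\Big)\ \geq\ j\Big(\frac K2-a-\frac52\Big)\ >\ 0. \qedhere
\]
\end{proof}

\subsection{Dimension at least four}

Here we use a smooth rational curve of high degree that is cut out by equations of low degree. Such curves exist by the maximal rank theorem for rational curves, due to Hirschowitz in $\PP^3$ and to Ballico and Ellia in higher dimensions.

\begin{theorem}[\cite{Hir81,BE85,BE87}]\label{thm:maxrank}
Let $e\geq n-1\geq3$, and let $\varphi$ be a general $n$-tuple of complex binary forms of degree $e$. Then $\varphi$ embeds $\PP^1$ in $\PP^{n-1}$. For every $k$, the map $f\mapsto f\circ\varphi$ from forms of degree $k$ to binary forms of degree $ke$ is injective or surjective.
\end{theorem}

\begin{proposition}\label{prop:higher}
Let $n,d,q,e$ be as in Theorem~\ref{thm:main}(ii). There is a symmetric $\Tcal\in(\RR^n)^{\otimes d}$ with
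\[
\srk\Tcal=de\qquad\text{and}\qquad\sdrk_j\Tcal\leq je+1\quad\text{for all }j.
\]
\end{proposition}

\begin{proof}
The ratio $(\dim S_q-1)/q$ is non-decreasing in $q$, and at $q=2$ it equals $(n+2)(n-1)/4\geq n$. Hence $e\geq n-1$. Real tuples are Zariski dense, so Theorem~\ref{thm:maxrank} gives a real embedding $\varphi$ of degree $e$ for which $S_q\to B_{qe}$ is surjective. Let $\Gamma$ be its image. Then $H^1(\Ical_\Gamma(q))=0$ and $H^1(\Ocal_\Gamma(q-1))=0$, so $\Ical_\Gamma$ is $(q+1)$-regular. By the Castelnuovo--Mumford theorem~\cite[Lecture 14]{Mum66}, the curve is cut out by forms of degree $q+1$, and $S_k\to B_{ke}$ is surjective for all $k\geq q$. Since $\varphi$ is a real embedding, $\Gamma(\RR)=\varphi(\PP^1(\RR))$.

Take $\tau$ from Corollary~\ref{cor:binary}, with $M=de$, and define
\[
\Tcal(f)=\tau(f\circ\varphi)\qquad\text{for }f\in S_d .
\]
Lemma~\ref{lem:upper} gives $\sdrk_j\Tcal\leq je+1$. We also have $\srk\Tcal\leq\srk\tau\leq de$.

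Consider a shortest symmetric decomposition of $\Tcal$, with $s$ points on $\Gamma$ and a set $X$ of $t$ points off it. The terms on $\Gamma$ sum to $f\mapsto\tau_1(f\circ\varphi)$, where $\tau_1$ is a combination of $s$ real evaluations on $B_{de}$. The terms off $\Gamma$ therefore sum to
\[
\Ucal:f\mapsto\tau_2(f\circ\varphi),\qquad\text{where }\tau_2=\tau-\tau_1 .
\]
Let $m$ be the least degree of a non-zero binary form that annihilates $\tau_2$. If $d/4\leq k\leq3d/4$, then $k$ and $d-k$ are both at least $q$. Surjectivity and~\eqref{eqn:sylvester} give
\[
\rk\Ucal^{(k)}=\rk\tau_2^{(ke)}\geq\min\{m,\,de/4\}.
\]
A general real form of degree $q+1$ in the ideal of $\Gamma$ has no zero on $X$, and it annihilates $\Ucal$. The four integers $\lceil d/4\rceil+i(q+1)$, for $0\leq i\leq3$, lie between $d/4$ and $3d/4$. Hence Lemma~\ref{lem:RS} gives $t\geq\min\{4m,de\}$.

If $t\geq de$ we are done, so assume that $4m\leq t<de$. Set $j=\lceil m/2\rceil$, so that $j\leq m$. There is a non-zero $p\in B_{2j}$ with $p\cdot\tau_2=0$. Then $p\cdot\tau=p\cdot\tau_1$ has symmetric rank at most $s$. Corollary~\ref{cor:binary} gives $s\geq de-4j\geq de-t$.
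\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), take $a=2\lfloor d/12\rfloor$ in Proposition~\ref{prop:ternary}, and use $\rk\Tcal\leq\sdrk_{d-1}\Tcal$. Part (ii) follows in the same way from Proposition~\ref{prop:higher}. The gap in (ii) is at least $e-1$. This is positive for all $d\geq24$, and it is asymptotic to $(d/8)^{n-2}/(n-1)!$ as $d\to\infty$. Hence the constant $c_n$ exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bound is Proposition~\ref{prop:upper}. For $n\geq4$, the tensor from Proposition~\ref{prop:higher} has
\[
\srk\Tcal-\sdrk_j\Tcal\geq(d-j)e-1\geq(d-j)(e-1).
\]
For $n=3$, take the tensor from Proposition~\ref{prop:ternary} with $a=2\lfloor d/12\rfloor$. If $j\geq a$, then~\eqref{eqn:h} shows that the difference is at least $a(d-j-\frac12)$. If $j<a$, then $h(j)\leq h(a)$, so the difference is at least $a(d-a-\frac12)\geq ad/2$. In both cases it is at least $(d-j)\lfloor d/12\rfloor$.
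\end{proof}

\section{Counterexamples of small order}\label{sec:small}

Theorem~\ref{thm:main} begins at order twelve. Running the proof of Proposition~\ref{prop:higher} on a conic, with an explicit functional, reaches smaller orders. These include the order six studied in~\cite{WS23}. Like the example in~\cite{Li26b}, the tensor is Hankel and supported on a single anti-diagonal.

\begin{theorem}\label{thm:explicit}
Let $d\geq5$, and index the coordinates of $\RR^3$ by $0,1,2$. Let $\Tcal(k_1|\ldots|k_d)$ equal $1$ if $k_1+\cdots+k_d=4$, and $0$ otherwise. Then $\rk\Tcal\leq2d-1$ and $\srk\Tcal=2d$.
\end{theorem}

\begin{proof}
Let $\varphi=(z^2,zw,w^2)$, with image the conic $\Gamma$ defined by $F=x_0x_2-x_1^2$. Then $\Tcal(f)=\tau(f\circ\varphi)$, where $\tau$ takes the coefficient of $z^{2d-4}w^4$. As before, $\rk\Tcal\leq2d-1$ and $\srk\Tcal\leq2d$. Comparing coefficients shows that
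\begin{equation}\label{eqn:w5}
\text{if $g\cdot\tau=0$ and $\deg g\leq2d-4$, then $w^5$ divides $g$.}
\end{equation}

Suppose that a shortest symmetric decomposition has $s$ points on $\Gamma$ and a set $X$ of $t$ points off it, with $s+t\leq2d-1$. Define $\tau_1,\tau_2,\Ucal$ and $m$ as in the proof of Proposition~\ref{prop:higher}. Let $g\in B_s$ have simple roots at the $s$ points on the conic, and let $p\in B_m$ be a non-zero form that annihilates $\tau_2$.

If $t=0$, then $g\cdot\tau=0$. Multiply $g$ by linear forms to reach degree $2d-1$, keeping the roots real and distinct. The coefficients of $w^3$ and $w^4$ in $g(1,w)$ are then zero. So its third derivative has a multiple root, contradicting Rolle's theorem.

Hence $t>0$. The equation $F\cdot\Tcal=0$ gives a relation in degree $d-2$ on $X$, with all coefficients non-zero. Any $d-1$ distinct points are independent in that degree, so $t\geq d$. The maps $S_k\to B_{2k}$ are surjective, so~\eqref{eqn:sylvester} gives
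\[
\rk\Ucal^{(k)}=\min\{2k+1,\ 2(d-k)+1,\ m\}.
\]

Suppose that $m\leq4$. The least common multiple of $g$ and $p$ annihilates $\tau$, and it is not divisible by $w^5$. Thus $s+m\geq2d-3$, by~\eqref{eqn:w5}. We also have $t\geq m+3$. For $m\leq2$ this follows from $t\geq d$, and for $m\in\{3,4\}$ it follows from the terms $k=1,3$ in Lemma~\ref{lem:RS}, with $f=F$. So $s+t\geq2d$, a contradiction.

Suppose that $m\geq5$. Summing over even $k$ in Lemma~\ref{lem:RS} gives $t\geq(5d-6)/2$ for even $d$, and $t\geq(5d-7)/2$ for odd $d$. This contradicts $t\leq2d-1$, unless $d=5$, $t=9$ and $s=0$.

In this last case the nine points are dependent in degree three, so two independent real cubics vanish on $X$. They annihilate $\Tcal$, so by~\eqref{eqn:w5} they also vanish at a tenth point $\varphi(1,0)$. Their greatest common divisor $H$ therefore has degree $b\in\{1,2\}$. The points of $X$ off $H=0$ lie on two coprime curves of degree $3-b$. Thus there is at most one such point if $b=2$, and there are at most four, with no four collinear, if $b=1$. They are independent in degree $3-b$. Contracting the relation on $X$ by $H$ shows that there are no such points. Hence $H\cdot\Tcal=0$, and~\eqref{eqn:w5} forces $H\circ\varphi=0$. Then $H$ is proportional to $F$, which has no zero on $X$. This is a contradiction.
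\end{proof}

For $d=6$ we obtain a counterexample of dimension $3$ and symmetric rank $12$. The counterexample in~\cite{WS23} has dimension $5178$ and symmetric rank $30914$.

\bigskip

Our results leave the following questions open.
\begin{itemize}
\item Is the gap of every symmetric tensor in $(\RR^n)^{\otimes d}$ at most a constant times $d^{n-2}$, for fixed $n$? By Proposition~\ref{prop:upper}, a larger gap would need decompositions that break the symmetry in an unbounded number of positions.
\item In which dimensions does the lower bound of Theorem~\ref{thm:main} hold for complex ranks? Our proof does not extend, since it relies on the real points of a curve being confined to a small oval.
\end{itemize}

\end{document}
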